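\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\Tree}{\operatorname{Tree}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}

\begin{document}

\title{The isomorphism problem for functional graphs of generalized cyclotomic mappings: one exponent versus two}
\author{Claude}
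\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An index $d$ generalized cyclotomic mapping of $\IF_q$ fixes $0$ and is given by a monomial $a_ix^{r_i}$ on each coset of the index $d$ subgroup of $\IF_q^{\ast}$. We classify the complexity of deciding whether two such mappings have isomorphic functional graphs according to the number of distinct exponents $r_i$. For one exponent, that is, for the polynomials $x^rh(x^{(q-1)/d})$, we give an algorithm that works for all $q$ and is polynomial in both $d$ and $\log q$, apart from integer factorizations that depend only on $q$. For two or more exponents, we prove that the problem is PSPACE-complete under Las Vegas reductions, even when $q$ is prime and both graphs are trees with a loop at the root. We also show that an algorithm with runtime $F(d)\log^{O(1)}q$ would make the clique problem fixed-parameter tractable by a randomized algorithm.
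\end{abstract}

\section{Introduction}\label{sec1}

The \emph{functional graph} $\Gamma_g$ of a function $g$ from a finite set $X$ to itself has the vertices $x\in X$ and the arcs $x\rightarrow g(x)$. Two such graphs are isomorphic precisely when the two dynamical systems are conjugate. Each connected component consists of a cycle of \emph{periodic} points with rooted trees attached, and the remaining points are called \emph{transient}. We write $\Tree(x)$ for the tree with root $x$ that is obtained by attaching $\Tree(y)$ for each transient pre-image $y$ of $x$.

For a function on the finite field $\IF_q$, general isomorphism tests, such as those of Konyagin, Luca, Mans, Mathieson, Sha and Shparlinski \cite{KLM}, visit all $q$ vertices. When the function has a short algebraic description, one would like a test that is polynomial in the length of that description. We study this question for the following class of functions. Throughout, $\omega$ is a primitive element of $\IF_q$.

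\begin{definition}
Let $d\mid q-1$ and $s:=(q-1)/d$, let $C$ be the subgroup of $\IF_q^{\ast}$ of order $s$, and set $C_i:=\omega^iC$ for $0\leq i<d$. A function $f:\IF_q\rightarrow\IF_q$ is a \emph{generalized cyclotomic mapping of index $d$} if $f(0)=0$ and
\[
f(x)=a_ix^{r_i}\quad\text{for }x\in C_i,
\]
where $a_i\in\IF_q$ and $0\leq r_i\leq q-2$. We say that $f$ \emph{has at most $t$ exponents} if the $r_i$ take at most $t$ distinct values.
\end{definition}

The mappings with one exponent are the classical \emph{cyclotomic mappings}. They are the functions defined by the polynomials $x^rh(x^s)$ with $r\geq1$. Every polynomial without constant term has this form for a suitable $d$, which leads to the index of a polynomial in the sense of Akbary, Ghioca and Wang \cite{AGW}.

We denote by $\ISO$ the problem of deciding whether $\Gamma_f\cong\Gamma_{f'}$ for two generalized cyclotomic mappings $f,f'$ of $\IF_q$. The field is specified by the minimal polynomial of $\omega$, and each mapping by its list of pairs $(a_i,r_i)$. The input length is thus of order $d\log q$, where $d$ is the larger of the two indices. By $\ISO_t$, we denote the restriction to inputs in which $f$ and $f'$ have at most $t$ exponents each.

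The problem $\ISO$ was raised by Bors, Panario and Wang \cite[Subsection 5.3]{BPW} as part of an extensive study of these graphs. Allowing queries for factorizations, orders and discrete logarithms, they solved it in several special cases. For $d=1$, they used a theorem of Deng \cite{Deng} to obtain polynomial runtime. If each of $f,f'$ permutes the cosets or is injective on every coset not mapped to $0$, their runtime is polynomial in $d$, $\log q$ and the number of divisors of $q-1$. They also treated mappings all of whose cycles are short. They expected the general problem to be hard, even for fixed $d$, but gave no hardness result. For one exponent, Oliveira and Brochero Mart\'inez \cite{OB} described $\Gamma_f$ under the assumption that no two cosets are mapped into the same coset. Cycle statistics of generalized cyclotomic permutations were studied by Teixeira \cite{Tei}.

Our main result determines the complexity of $\ISO$ and shows at which number of exponents it changes. A \emph{Las Vegas reduction} is a randomized algorithm of expected polynomial runtime that always transforms an instance into an equivalent one.

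\begin{theorem}\label{mainTheo}
The following hold.
\begin{enumerate}
\item Given the prime factorizations of $q-1$ and of $p-1$ for all primes $p\mid q-1$, the problem $\ISO_1$ can be solved deterministically in time polynomial in $d$ and $\log q$.
\item The problems $\ISO$ and $\ISO_t$, for each $t\geq2$, are $\PSPACE$-complete under Las Vegas reductions. Hardness holds even when $q$ is prime, $f$ and $f'$ have the same index and the same two exponents, and $0$ is their only periodic point.
\end{enumerate}
\end{theorem}

Statement (1) places no condition on $q$ or on the way in which the cosets are mapped, and it uses no discrete logarithms. With Shor's algorithm \cite{Shor}, it puts $\ISO_1$ into quantum polynomial time. By statement (2), a polynomial-time algorithm for $\ISO_2$, even one using the queries of \cite{BPW}, would imply $\mathrm{BQP}=\PSPACE$. Our reduction uses randomness only to find $q$ and $\omega$.

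In Theorem \ref{mainTheo}, the index is part of the input. Our second result concerns small indices.

\begin{theorem}\label{cliqueTheo}
From a graph on $N$ vertices and an integer $\kappa$ with $2\leq\kappa\leq N$, one can compute, in expected time $2^{O(\kappa^2)}N^{O(1)}$, a prime $q$ with $\log q\leq N^{O(1)}$ and two generalized cyclotomic permutations of $\IF_q$ of index $2^{O(\kappa^2)}$ whose functional graphs are isomorphic if and only if the graph has no clique of size $\kappa$.
\end{theorem}

Hence $\ISO$ has no algorithm with runtime $F(d)\log^cq$, for a computable function $F$ and an absolute constant $c$, unless the clique problem has a Las Vegas fixed-parameter algorithm. Moreover, if no factorizations are supplied, then the case $d=1$ is already as hard as quadratic residuosity (see Remark \ref{qrRem}). We do not settle whether, with the queries of \cite{BPW}, each fixed $d$ admits a polynomial bound whose degree depends on $d$.

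Let us describe the methods and their origins. From \cite{BPW}, we take the view of $f$ as a system of affine maps and the description of components as necklaces of trees. For one exponent, the iterated images of the cosets are nested or disjoint, so only polynomially many trees occur. The main difficulty is that the number of cycle lengths need not be polynomial. We overcome it by constructing a small set of integers $k$ for which it suffices to compare the fixed points of $f^k$ and $(f')^k$.

PSPACE-hardness of isomorphism is known for other succinct encodings, namely for graphs given by Boolean formulas \cite{DST} and for trees given by non-linear grammars \cite{LMP}. Our mappings are more rigid, because the sequence of cosets that a point visits depends only on the coset in which it starts. The reduction combines the standard AND and OR constructions for tree isomorphism (see \cite{JKMT}) with the masking of intermediate results by random bits \cite{Kil,IK} and the encoding of variables by primes \cite{Pla}. The hardness of quantified formulas of bounded pathwidth \cite{AO} suggested arranging the variables along a path. The step specific to our setting is a choice of two exponents and a modulus with which any two neighboring variables on this path can be read without reading the others.

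Section \ref{sec2} contains auxiliary results. The two statements of Theorem \ref{mainTheo} are proved in Sections \ref{sec3} and \ref{sec4}, and Theorem \ref{cliqueTheo} in Section \ref{sec5}. Section \ref{sec6} lists open problems.

\section{Preparations}\label{sec2}

We write $[n]:=\{1,\ldots,n\}$ and denote the $p$-adic valuation by $\nu_p$.

\subsection{An isomorphism criterion}

The \emph{pattern} of a periodic point $x$ of $g$ is the sequence of isomorphism types $(\Tree(g^j(x)))_{j\in\IZ}$, taken along the cycle of $x$ and considered up to shifts. For a pattern $\nfrak$ and $k\geq1$, let $F_{g,\nfrak}(k)$ be the number of fixed points of $g^k$ that have pattern $\nfrak$ under $g$.

\begin{lemma}\label{criterionLem}
We have $\Gamma_g\cong\Gamma_{g'}$ if and only if $F_{g,\nfrak}(k)=F_{g',\nfrak}(k)$ for all $\nfrak$ and $k$.
\end{lemma}

\begin{proof}
Two connected components are isomorphic if and only if they have the same cycle length and the same pattern. By M\"obius inversion, the numbers $F_{g,\nfrak}(j)$ for $j\mid k$ determine the number of components with pattern $\nfrak$ and cycle length $k$.
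\end{proof}

\begin{lemma}\label{pspaceLem}
The problem $\ISO$ lies in $\PSPACE$.
\end{lemma}

\begin{proof}
Suppose first that $f$ and $f'$ are given by their value tables. In space $O(\log q)$, one can test whether $x$ is periodic and list the arcs of $\Tree(x)$. Isomorphism of explicitly given rooted trees is decidable in logarithmic space \cite{Lin}. Hence two patterns can be compared in space $O(\log q)$, by trying all shifts below $q$ and all positions below $q^2$. The criterion of Lemma \ref{criterionLem}, in which $k\leq q$ suffices, can then be checked by counting. Instead of storing the tables, we compute each entry when it is needed, which takes polynomial time.
\end{proof}

\subsection{Block maps}

A \emph{block map of index $d$ and modulus $m$} is a function $g$ on the disjoint union of a fixed point $0$ and $d$ copies $\{i\}\times\IZ/m\IZ$, $0\leq i<d$, of $\IZ/m\IZ$, called \emph{blocks}. Each block is either mapped to $0$, or it is mapped by a rule $(i,y)\mapsto(\overline{g}(i),r_iy+b_i)$. We call the $r_i$ the \emph{exponents} of $g$, and we call $g$ \emph{nilpotent} if $0$ is its only periodic point.

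\begin{lemma}\label{realizeLem}
Let $q=1+dmt$ be a prime with $\gcd(m,t)=1$, and let $\omega$ be given. From a block map $g$ of index $d$ and modulus $m$, one can compute in polynomial time an index $d$ generalized cyclotomic mapping $\tilde{g}$ of $\IF_q$ with the following properties.
\begin{enumerate}
\item Equal exponents of block maps give rise to equal exponents of the resulting mappings. If $g$ is nilpotent or a permutation, then so is $\tilde{g}$.
\item If $g$ and $g'$ are both nilpotent or both permutations, then $\Gamma_g\cong\Gamma_{g'}$ if and only if $\Gamma_{\tilde{g}}\cong\Gamma_{\tilde{g}'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\tilde{r}_i,\tilde{b}_i\in\{0,\ldots,mt-1\}$ congruent to $r_i,b_i$ modulo $m$ and to $1,0$ modulo $t$, respectively. On $C_i$, we use the exponent $\tilde{r}_i$ and the coefficient $a_i:=\omega^{\overline{g}(i)+d\tilde{b}_i-i\tilde{r}_i}$, so that
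\[
\tilde{g}(\omega^{i+dy})=\omega^{\overline{g}(i)+d(\tilde{r}_iy+\tilde{b}_i)}.
\]
If block $i$ is mapped to $0$, we take $a_i:=0$ and any of the exponents in use. Since $\IZ/mt\IZ\cong\IZ/m\IZ\times\IZ/t\IZ$, the graph $\Gamma_{\tilde{g}}$ consists of $t$ copies of $\Gamma_g$ that share the vertex $0$ and its loop. In the nilpotent case, this multiplies the number of trees of each type attached to $0$ by $t$. For permutations, it multiplies the number of cycles of each length outside $0$ by $t$. Both statements follow.
\end{proof}

\subsection{Finding the field}

We use the following theorem of Alford, Granville and Pomerance \cite[Introduction and Theorem 2.1]{AGP}. There are absolute constants $D$ and $x_0$ such that for every $x\geq x_0$, there is a set of at most $D$ \emph{exceptional} integers, all greater than $\log x$, with the following property. If $n\leq x^{1/3}$ is not divisible by an exceptional integer and $\gcd(a,n)=1$, then at least $\pi(x)/(2\phi(n))$ primes up to $x$ are congruent to $a$ modulo $n$. We take $x_0\geq17$, so that $\pi(x)\geq x/\log x$.

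\begin{lemma}\label{primeLem}
The following hold.
\begin{enumerate}
\item For each $x\geq x_0$, there is a set $E(x)$ of at most $D$ primes with the following property. If $2\leq n\leq x^{1/6}$ has no prime factor in $E(x)$, then there are at least $x/(2n\log x)$ positive integers $t\leq x/n$ such that $\gcd(n,t)=1$ and $1+nt$ is prime.
\item Given $D+1$ pairwise coprime integers greater than $1$ in factored form, one can find in expected polynomial time one of them, say $n$, together with a prime $q=1+nt$ such that $\gcd(n,t)=1$ and a primitive element of $\IF_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For statement (1), let $E(x)$ contain one prime factor of each exceptional integer. We apply the quoted theorem to the $\phi(n)$ classes $1+an$ modulo $n^2$ with $\gcd(a,n)=1$. Together, they contain at least $\phi(n)\pi(x)/(2\phi(n^2))=\pi(x)/(2n)$ primes up to $x$, and each of these has the required form.

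For statement (2), let $x$ be the maximum of $x_0$ and the sixth powers of the given integers. At least one of these integers has no prime factor in $E(x)$. Going through them cyclically, we draw a uniformly random $t\leq x/n$ together with its factorization, which takes expected polynomial time \cite{Kal}, and test the two conditions on $t$, using \cite{AKS}. By statement (1), the expected number of rounds is $O(\log x)$. We then know the factorization of $q-1$, so a primitive element can be found by testing random elements.
\end{proof}

\section{Mappings with one exponent}\label{sec3}

In this section, $f(x)=a_ix^r$ on $C_i$. We assume $r\geq1$, replacing $r=0$ by $q-1$ if necessary. Let $s_1$ be the largest divisor of $s$ coprime to $r$. We call an index $i$ \emph{periodic} if $f^{\ell}(C_i)\subseteq C_i$ for some $\ell\geq1$. In that case, $\ell_i\leq d$ denotes the least such $\ell$, and $Y_i$ the set of periodic points in $C_i$. Primed symbols refer to $f'$. The factorizations from Theorem \ref{mainTheo}(1) are assumed to be known.

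\subsection{The rooted trees}

Let $H:=d+\lceil\log_2q\rceil$, and let $\Kcal$ consist of $\{0\}$ and the sets $f^h(C_j)$ for $0\leq h\leq H$ and $0\leq j<d$.

\begin{lemma}\label{laminarLem}
Any two members of $\Kcal$ are nested or disjoint, and $f$ maps each member onto a member, with fibers of equal size. The set $\{0\}$ and the sets $Y_i$ are minimal members.
\end{lemma}

\begin{proof}
Each set $f^h(C_j)$ is either $\{0\}$ or a coset, contained in some $C_i$, of the subgroup of $\IF_q^{\ast}$ of order $s/\gcd(r^h,s)$. These subgroups form a chain, so their cosets are nested or disjoint. The fibers of a monomial function on a coset have equal size.

For $h\geq\log_2q$, the above order has its minimum value $s_1$. Since $Y_i=f^{h\ell_i}(C_i)$ for large $h$, we have $|Y_i|=s_1$. It follows that $f^h(C_i)=f^h(Y_i)$ whenever $i$ is periodic and $h\geq\log_2q$. Now, $f$ permutes the sets $Y_i$, and $f^d(C_j)$ is $\{0\}$ or lies in a coset with periodic index. Comparing sizes, we find that each $f^H(C_j)$ is $\{0\}$ or one of the $Y_i$, and that all $Y_i$ occur. The remaining assertions follow.
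\end{proof}

We store a coset as a representative together with the order of the subgroup. Then $\Kcal$, its inclusion relation and the action of $f$ on it can be computed in polynomial time, because membership in a coset is tested by one exponentiation.

\begin{proposition}\label{treeProp}
All points of $Y_i$ have the same pattern $\nfrak_i$. One can decide in polynomial time which of the patterns $\nfrak_i$, $\nfrak'_j$ and the patterns of $0$ under $f$ and $f'$ are equal.
\end{proposition}

\begin{proof}
For $K\in\Kcal$, let $K^{\circ}$ be obtained from $K$ by removing the maximal members properly contained in $K$, which are pairwise disjoint. The non-empty sets $K^{\circ}$, which we call \emph{cells}, partition $\IF_q$, and we recognize them by computing cardinalities. Each member of $\Kcal$ is a union of cells. The sets $\{0\}$ and $Y_i$ are cells, and all other cells consist of transient points.

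The number of pre-images of $x$ in $K$ is $|K|/|f(K)|$ if $x\in f(K)$, and $0$ otherwise. Since $f(K)\in\Kcal$, this number depends only on the cell of $x$. By subtraction, all points of a cell $B$ have the same number $n(B,B_1)$ of pre-images in a cell $B_1$, and we can compute these numbers.

Draw an arc $B_1\rightarrow B$ if $B_1$ is transient and $n(B,B_1)>0$. The resulting digraph has no cycle, as a cycle would give arbitrarily long backward paths through transient points. By induction along it, all points of $B$ have the same tree $T_B$, obtained by attaching $n(B,B_1)$ copies of $T_{B_1}$ to a root for each transient cell $B_1$.

We process the cells of both mappings in topological order and number the trees as in \cite{AHU}, keeping multiplicities in binary as in \cite[Subsection 5.1]{BPW}. For a cell $B$, we record how many subtrees of each number are attached to the root of $T_B$. If the same record has occurred before, $T_B$ receives the old number, and otherwise a new one. Two trees receive the same number exactly when they are isomorphic. Each pattern is now given by a sequence of at most $d$ numbers, repeated periodically, and such sequences can be compared up to shifts in polynomial time.
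\end{proof}

\subsection{The periodic points}

We set $G(k):=\gcd(r^k-1,s)$, which divides $s_1$. The next lemma is close to the fixed point counts in \cite{Deng,OB}.

\begin{lemma}\label{periodLem}
For each periodic $i$, one can compute in polynomial time a divisor $\mu_i$ of $\ell_is$ such that $f^k$ has exactly $G(k)$ fixed points in $C_i$ if $\mu_i\mid k$, and none otherwise.
\end{lemma}

\begin{proof}
There are no fixed points unless $\ell_i\mid k$. Under the bijection $y\mapsto\omega^{i+dy}$, the restriction of $f^{\ell_i}$ to $C_i$ becomes an affine map $y\mapsto ay+b$ of $\IZ/s\IZ$ with $a=r^{\ell_i}$. Hence if $f^k$ has a fixed point in $C_i$, it has exactly $G(k)$ of them.

Consider this affine map modulo $p^{\nu_p(s)}$ for a prime $p\mid s$. If $a\not\equiv1\pmod p$, it has a fixed point. Otherwise, it is a permutation of $p$-power order, so an iterate has a fixed point if and only if its exponent is a multiple of the shortest cycle length, which divides $p^{\nu_p(s)}$. The Chinese Remainder Theorem gives $\mu_i=\ell_it$ for a divisor $t$ of $s$.

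To find $t$, we start with $s$ and remove prime factors for as long as a fixed point persists. On $C_i$, the iterate $f^{\ell_it}$ is a monomial $cx^R$, which is computed by repeated squaring with $R$ reduced modulo $q-1$. It has a fixed point in $C_i$ if and only if $c\omega^{i(R-1)}$ lies in the subgroup of order $s/\gcd(R-1,s)$.
\end{proof}

Let $A_{\nfrak}(k)$ be the number of periodic $i$ with $\nfrak_i=\nfrak$ and $\mu_i\mid k$. Let $\varepsilon_{\nfrak}:=1$ if $0$ has pattern $\nfrak$, and $\varepsilon_{\nfrak}:=0$ otherwise. By Lemmas \ref{criterionLem} and \ref{periodLem}, we have $\Gamma_f\cong\Gamma_{f'}$ if and only if
\begin{equation}\label{mainEq}
G(k)A_{\nfrak}(k)+\varepsilon_{\nfrak}=G'(k)A'_{\nfrak}(k)+\varepsilon'_{\nfrak}
\end{equation}
for all $k\geq1$ and all patterns $\nfrak$ from Proposition \ref{treeProp}.

\subsection{Proof of Theorem \ref{mainTheo}(1)}

We split the integers $k$ according to the value of $\rho(k):=G(k)/G'(k)$. The following lemma is an instance of forward chaining for Horn conditions.

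\begin{lemma}\label{hornLem}
Let $\mu\leq q$ be a positive integer, let $P$ be a set of prime divisors of $q-1$, and let $\delta_p\in\IZ$ for $p\in P$. In polynomial time, one can decide whether some multiple $k$ of $\mu$ satisfies $\nu_p(\rho(k))=\delta_p$ for all $p\in P$, and if so, find such a multiple that divides all others.
\end{lemma}

\begin{proof}
Write $e_p(k):=\nu_p(G(k))$ and $e'_p(k):=\nu_p(G'(k))$. For $p^e\mid s_1$, we have $e_p(k)\geq e$ if and only if $\ord_{p^e}(r)\mid k$. These orders can be computed from the given factorizations. Both $e_p$ and $e'_p$ are non-decreasing under divisibility.

We start with $k:=\mu$ and maintain that $k$ divides every solution. Suppose that $e_p(k)-e'_p(k)<\delta_p$ for some $p\in P$. Then every solution $k^{\ast}$ satisfies
\[
e_p(k^{\ast})=e'_p(k^{\ast})+\delta_p\geq e'_p(k)+\delta_p>e_p(k).
\]
If $e_p(k)=\nu_p(s_1)$, there is no solution. Otherwise, we replace $k$ by $\lcm(k,\ord_{p^e}(r))$ with $e:=e_p(k)+1$. The case $e_p(k)-e'_p(k)>\delta_p$ is symmetric. Each step at least doubles $G(k)G'(k)<q^2$. After $O(\log q)$ steps, we have therefore found that there is no solution, or $k$ is a solution itself.
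\end{proof}

Let $\Mcal$ be the set of all $\mu_i$ and $\mu'_j$, and let $\Rcal$ be the set of values of $\rho$ on multiples of elements of $\Mcal$. From now on, $d$ is the larger of the two indices. The algorithm consists of the following steps.
\begin{enumerate}
\item Compute $\Rcal$, or find that $|\Rcal|>d^2$ and output ``false''.
\item If $\varepsilon_{\nfrak}\neq\varepsilon'_{\nfrak}$ for some $\nfrak$ and $\gcd(s_1,s'_1)>1$, output ``false''.
\item For $\gamma\in\Rcal$ and $\mu\in\Mcal\cup\{1\}$, use Lemma \ref{hornLem} to find the least multiple $k(\gamma,\mu)$ of $\mu$ on which $\rho$ has the value $\gamma$, if there is one.
\item Output ``true'' if (\ref{mainEq}) holds, for all $\nfrak$, at $k=1$ and at all $k(\gamma,\mu)$. Otherwise, output ``false''.
\end{enumerate}

\emph{Runtime.} Only Step 1 needs an explanation. Let $p_1,\ldots,p_t$ be the primes dividing $q-1$. For $j=1,\ldots,t$, we list the vectors $(\nu_{p_1}(\gamma),\ldots,\nu_{p_j}(\gamma))$ with $\gamma\in\Rcal$. To obtain the next list, we extend each vector by every integer of absolute value at most $\log_2q$ and apply Lemma \ref{hornLem} with each $\mu\in\Mcal$. No list is longer than $|\Rcal|$, so we stop if a list has more than $d^2$ entries. The last list gives $\Rcal$.

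\emph{The output ``false'' is correct.} Assume that (\ref{mainEq}) always holds. Summing over $\nfrak$ gives $G(k)A(k)=G'(k)A'(k)$, where $A:=\sum_{\nfrak}A_{\nfrak}$ and $A':=\sum_{\nfrak}A'_{\nfrak}$. If $k$ is a multiple of an element of $\Mcal$, then one, and hence both, of $A(k),A'(k)$ lie in $[d]$. So $\rho(k)=A'(k)/A(k)$ has at most $d^2$ values, and Step 1 does not reject. If $\varepsilon_{\nfrak}\neq\varepsilon'_{\nfrak}$, then (\ref{mainEq}) forces $\gcd(G(k),G'(k))=1$ for all $k$. Taking $k=\phi(q-1)$ gives $\gcd(s_1,s'_1)=1$, so Step 2 does not reject. Clearly, neither does Step 4.

\emph{The output ``true'' is correct.} Fix $\nfrak$. If no element of $\Mcal$ divides $k$, then both sides of (\ref{mainEq}) have the same values at $k$ as at $1$. It thus suffices to prove (\ref{mainEq}) on the set $S:=\{k:\rho(k)=\gamma\}$ for each $\gamma\in\Rcal$. Write $\gamma=u/u'$ in lowest terms. For $k\in S$, we have $G(k)=cu$ and $G'(k)=cu'$ with $c=\gcd(G(k),G'(k))$. By Step 2, either $c=1$ or $\varepsilon_{\nfrak}=\varepsilon'_{\nfrak}$. In both cases, (\ref{mainEq}) is equivalent to the vanishing of
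\[
\Psi(k):=uA_{\nfrak}(k)-u'A'_{\nfrak}(k)+\varepsilon_{\nfrak}-\varepsilon'_{\nfrak}.
\]
This is a linear combination of the indicator functions of the conditions $\mu\mid k$ for $\mu\in\Mcal\cup\{1\}$. For $k\in S$, Lemma \ref{hornLem} shows that $\mu\mid k$ if and only if $k(\gamma,\mu)$ exists and divides $k$. Let $S_0\subseteq S$ be the set of the numbers $k(\gamma,\mu)$. Then there are constants $c_j$ with
\[
\Psi(k)=\sum_{j\in S_0,\ j\mid k}c_j\quad\text{for all }k\in S.
\]
If some $c_j$ were non-zero, the least such $j$ would satisfy $\Psi(j)=c_j\neq0$, contrary to Step 4. Hence $\Psi$ vanishes on $S$. \qed

\section{Mappings with two exponents}\label{sec4}

We reduce from the problem of deciding the truth of a formula
\[
\Phi=Q_1x_1\cdots Q_nx_n\ \varphi,\qquad Q_i\in\{\forall,\exists\},\quad n\geq2,
\]
where $\varphi$ is a conjunction of $K\geq1$ clauses. This problem is $\PSPACE$-complete \cite{SM}. We first encode $\Phi$ by a pair of labeled trees, and then encode these by block maps.

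Fix distinct primes $p_1,\ldots,p_n\geq4K$ and set $L:=2n+1$. An \emph{array} is an $(n\times L)$-matrix $y=(y_{v,h})$ of integers with $0\leq y_{v,h}<p_v$. The \emph{active} entries of row $v$ are those in columns $2v-1$, $2v$ and $L$. A row or an array is \emph{clean} if all its other entries are $0$. We set $W_i:=\{i-1,i\}\cap[n]$.

A \emph{labeling} is a tuple $\lambda=(\lambda_1,\ldots,\lambda_n)$ in which $\lambda_i$ assigns to each clean array a positive integer that depends only on the rows in $W_i$. Thus $\lambda_i$ is given by a table with at most $\max_vp_v^6$ entries. The rooted tree $T(\lambda)$ has as its vertices at depth $h$, for $0\leq h\leq L$, the matrices formed by the first $h$ columns of a clean array. The parent of a vertex is obtained by deleting its last column, and the leaf $y$ carries the label $(\lambda_1(y),\ldots,\lambda_n(y))$. Isomorphisms of such trees must preserve labels.

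\subsection{From formulas to labeled trees}

\begin{proposition}\label{labelProp}
In time polynomial in $n$ and $\max_vp_v$, one can compute labelings $\lambda^0,\lambda^1$ with values bounded by $O(K)$ such that $T(\lambda^0)\cong T(\lambda^1)$ if and only if $\Phi$ is true.
\end{proposition}

\begin{proof}
Denote the three active entries of row $i$ by $c_i,\xi_i,z_i$, in this order. We give the variable $x_i$ the truth value $\min\{\xi_i,1\}$, and we let $w_i$ be the pair consisting of $x_i$ and the truth value of ``$c_i\geq2$''. Define an affine map $g_i$ of $\IF_2$ by
\[
g_i(t):=
\begin{cases}
t, & \text{if }Q_i=\forall,\\
x_it+c_i, & \text{if }Q_i=\exists\text{ and }c_i\in\{0,1\},\\
0, & \text{if }Q_i=\exists\text{ and }c_i\geq2.
\end{cases}
\]
Its linear coefficient $\gamma_i$ is determined by $w_i$. For $b\in\IF_2$, we set $b_0:=b$ and $b_i:=g_i(b_{i-1})$. The labeling $\lambda^b$ is designed so that the leaves above a vertex at depth $2n$ reveal $b_n$ if $\varphi$ is false there, and hide it otherwise.

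We let the values $z_i<4K$ encode, bijectively, the triples $(j_i,\alpha_i,\beta_i)\in[K]\times\IF_2\times\IF_2$. For $z_i\geq4K$, we set $j_i:=0$. Moreover, $j_0:=j_1$, $\alpha_0:=b$ and $\beta_0:=0$. We say that $i$ \emph{passes} if $j_{i-1}=j_i\neq0$ and the value of $x_i$ makes no literal of clause number $j_i$ true. The number $\lambda^b_i$ encodes the following data, by an injective encoding that does not depend on $b$:
\begin{itemize}
\item $w_i$ and $j_i$;
\item if $i$ passes, the two bits $\alpha_i+g_i(\alpha_{i-1})$ and $\beta_i+\beta_{i-1}$;
\item if $i=n$ and $j_n\neq0$, the \emph{final bit} $\alpha_n+\beta_n$.
\end{itemize}
This depends only on the rows in $W_i$ and has $O(K)$ possible values.

\emph{The last column.} Fix the first $2n$ columns. We determine the multiset of labels obtained as the last column varies. The label displays $(j_1,\ldots,j_n)$, so we may treat each such sequence separately. Together with $w_1,\ldots,w_n$, it determines which $i$ pass. The bits $\alpha_i,\beta_i$ with $j_i\neq0$ take all possible values, each with a multiplicity that depends only on $(j_1,\ldots,j_n)$. The displayed bits are affine functions of them.

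Suppose that some $i$ does not pass. We claim that the linear parts of the displayed bits are linearly independent. The only non-trivial relation among the forms $\beta_1,\beta_2+\beta_1,\ldots,\beta_n+\beta_{n-1},\beta_n$ involves all of them. Hence a relation among the displayed bits involves neither the final bit nor any $\beta_i+\beta_{i-1}$. The remaining forms are triangular in the $\alpha_i$, which proves the claim. The displayed bits are therefore uniformly distributed.

Suppose that all $i$ pass. This means that $j_1=\cdots=j_n$ is the number of a false clause. The $2n$ displayed bits other than the final one take each combination of values exactly once. Writing $\theta_i:=\alpha_i+g_i(\alpha_{i-1})$, we have
\[
\alpha_i+b_i=\theta_i+\gamma_i(\alpha_{i-1}+b_{i-1}),\qquad\alpha_0+b_0=0.
\]
Since also $\beta_n=\sum_i(\beta_i+\beta_{i-1})$, the final bit equals $b_n$ plus a linear form in the other bits whose coefficients are determined by $w_1,\ldots,w_n$.

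This description involves only $w_1,\ldots,w_n$ and $b_n$. For either value of $b_n$, it defines a labeled tree $U(w_1,\ldots,w_n;b_n)$ of height $1$. The two trees are isomorphic if and only if the second case never occurs, that is, if and only if $\varphi(x_1,\ldots,x_n)$ is true.

\emph{The quantifiers.} For $w=(w_1,\ldots,w_{i-1})$ and $t\in\IF_2$, we define $U(w;t)$ recursively. Its root has one child for each value of $c_i$, and to this child we attach the tree $U(w,w_i;g_i(t))$ for each value of $\xi_i$. By construction, $T(\lambda^b)\cong U(\emptyset;b)$. We show by downward induction that $U(w;0)\cong U(w;1)$ if and only if $Q_ix_i\cdots Q_nx_n\,\varphi$ is true for the values of $x_1,\ldots,x_{i-1}$ recorded in $w$.

Trees with different $w_i$ have no label in common. Hence the isomorphism type of a child of the root amounts to an ordered pair of isomorphism types: that of its one subtree with $x_i=0$, and that of its $p_i-1$ subtrees with $x_i=1$. Also, children with $c_i\geq2$ can only be matched with each other.

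If $Q_i=\forall$, then $g_i(t)=t$. So $U(w;0)\cong U(w;1)$ if and only if $U(w,w_i;0)\cong U(w,w_i;1)$ for all $w_i$, as required.

If $Q_i=\exists$, the children with $c_i\geq2$ do not depend on $t$. Let $U_x^e$ be the type of $U(w,w_i;e)$ for $x_i=x$ and $c_i\leq1$. The other two children form the multiset
\[
\{(U_0^0,U_1^0),(U_0^1,U_1^1)\}\text{ if }t=0,\qquad\{(U_0^0,U_1^1),(U_0^1,U_1^0)\}\text{ if }t=1.
\]
These multisets are equal if and only if $U_0^0=U_0^1$ or $U_1^0=U_1^1$. This completes the induction, and the case $i=1$ is the assertion.
\end{proof}

\subsection{From labeled trees to block maps}

\begin{proposition}\label{blockProp}
There are integers $m,R_1,R_2$, depending only on $p_1,\ldots,p_n$ and with $m$ having exactly these prime factors, for which the following holds. From a labeling $\lambda$ with values at most $V$, one can compute in time polynomial in $n$, $V$ and $\max_vp_v$ a nilpotent block map $g_{\lambda}$ with modulus $m$ and exponents $R_1,R_2$ such that
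\[
\Gamma_{g_{\lambda}}\cong\Gamma_{g_{\lambda'}}\quad\text{if and only if}\quad T(\lambda)\cong T(\lambda').
\]
This equivalence remains true if both maps are padded to a common index by blocks that are mapped to $0$.
\end{proposition}

\begin{proof}
\emph{The parameters.} For $v,i\in[n]$, we set
\[
e_v:=L(v^2+v+n^2),\qquad h_v:=e_v-L,\qquad t_i:=L(n^2-i^2+i),
\]
and $m:=\prod_vp_v^{e_v}$. We choose $R_1\equiv p_v$ and $R_2\equiv p_v^{2Lv}$ modulo $p_v^{e_v}$ for all $v$. Modulo $p_v^{e_v}$, we then have $R_1^{t_i}R_2^i\equiv p_v^{\kappa_{i,v}}$ and $R_1^{t_i}R_2^{i-1}\equiv p_v^{\sigma_{i,v}}$, where $\kappa_{i,v}:=t_i+2Liv$ and $\sigma_{i,v}:=\kappa_{i,v}-2Lv$. The purpose of these choices is the identity
\[
e_v-\kappa_{i,v}=L(v-i)(v-i+1).
\]
It implies
\begin{equation}\label{windowEq}
\kappa_{i,v}=e_v\text{ for }v\in W_i,\qquad\kappa_{i,v}\leq h_v\text{ for }v\notin W_i,\qquad\sigma_{i,v}\leq h_v\text{ for all }v.
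\end{equation}
For row $v$ of an array $y$, we write $\langle y_v\rangle:=\sum_{h=1}^Ly_{v,h}p_v^{h-1}$.

\emph{The blocks.} There are three kinds of blocks.
\begin{itemize}
\item The \emph{trunk} consists of $B_0,\ldots,B_L$. The block $B_0$ is mapped to $0$, and $B_h$ is mapped to $B_{h-1}$ by $z\mapsto R_1z$.
\item For $i\in[n]$, the $i$-th \emph{branch} consists of blocks $S_{i,1},\ldots,S_{i,l_i}$, where $l_i:=t_i+i-1$. With $S_{i,0}:=B_L$, the block $S_{i,j}$ is mapped to $S_{i,j-1}$ by $z\mapsto R_1z$ if $j\leq t_i$, and by $z\mapsto R_2z$ otherwise.
\item For each $i$ and each choice $\eta=(\eta_v)_{v\in W_i}$ of clean rows, there are $\lambda_i(\eta)$ \emph{test blocks}. They are mapped to $S_{i,l_i}$ by $z\mapsto R_2z+c$, where, modulo $p_v^{e_v}$,
\[
c\equiv p_v^{h_v-\sigma_{i,v}}\langle\eta_v\rangle\text{ for }v\in W_i,\qquad c\equiv0\text{ for }v\notin W_i.
\]
\end{itemize}
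This defines a nilpotent block map $g_{\lambda}$ within the stated time. The lengths $l_i$ are pairwise distinct, since $l_i-l_{i+1}=2Li-1$.

\emph{The trunk.} We identify $x\in B_L$ with the unique pair $(u,y)$, consisting of a vector $u$ and an array $y$, such that
\[
x\equiv u_v+p_v^{h_v}\langle y_v\rangle\pmod{p_v^{e_v}},\qquad0\leq u_v<p_v^{h_v},
\]
for all $v$. The map from $B_L$ to $B_h$ multiplies the $v$-th component by $p_v^{L-h}$. So two points of $B_L$ have the same image in $B_h$ if and only if they have the same $u$ and the same first $h$ columns. We write $\overline{y}$ for the clean array with the same active entries as $y$, and we call $x$ \emph{good} if $u=0$ and $y=\overline{y}$. The good points and their images in $B_0,\ldots,B_L$ form a copy of the unlabeled tree underlying $T(\lambda)$.

\emph{The branches.} Fix $x=(u,y)\in B_L$. Let $T_i(x)$ be the part of $\Tree(x)$ formed by $x$ and the points in the $i$-th branch and its test blocks. We use that in $\IZ/p^e\IZ$, for $\sigma+\tau\leq e$,
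\begin{equation}\label{shiftEq}
z\equiv c\pmod{p^{\tau}}\quad\text{if and only if}\quad p^{\sigma}z\equiv p^{\sigma}c\pmod{p^{\sigma+\tau}}.
\end{equation}
Let $z\in S_{i,j-1}$ be a vertex of $T_i(x)$, where $1\leq j\leq l_i$. On the $v$-th component, let the map from $S_{i,j-1}$ to $B_L$ multiply by $p_v^{\sigma_v}$, and the map from $S_{i,j}$ to $S_{i,j-1}$ by $p_v^{\tau_v}$. Then $\sigma_v+\tau_v\leq\sigma_{i,v}\leq h_v$. By (\ref{shiftEq}), the point $z$ has pre-images in $S_{i,j}$ if and only if $p_v^{\sigma_v+\tau_v}\mid u_v$ for all $v$, and it then has $\prod_vp_v^{\tau_v}$ of them. This condition involves only $u$, and not $y$ or $z$.

Likewise, by (\ref{windowEq}) and (\ref{shiftEq}), a vertex $z\in S_{i,l_i}$ of $T_i(x)$ has pre-images in a test block for $\eta$ if and only if
\[
u_v=0\text{ and }y_v=\eta_v\text{ for }v\in W_i,\qquad p_v^{\kappa_{i,v}}\mid u_v\text{ for }v\notin W_i,
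\]
and it then has $\prod_vp_v^{2Lv}$ pre-images in that block. We call $i$ \emph{open at $x$} if this condition holds for some, necessarily unique, $\eta$. Openness depends only on $u$ and the inactive entries of $y$, and it implies all divisibility conditions from the previous paragraph. We conclude the following.
\begin{itemize}
\item[(a)] The isomorphism type of $T_i(x)$ is determined by $u$, the inactive entries of $y$, and the number $\lambda_i(\overline{y})$.
\item[(b)] All leaves of $T_i(x)$ have the same depth. This depth is at most $l_i+1$, with equality if and only if $i$ is open at $x$. In that case, there are $N_i\lambda_i(\overline{y})$ leaves, where $N_i>0$ depends on neither $x$ nor $\lambda$.
\item[(c)] The point $x$ is good if and only if every $i$ is open at $x$.
\end{itemize}

\emph{The equivalence.} Suppose that $\Gamma_{g_{\lambda}}\cong\Gamma_{g_{\lambda'}}$, with or without padding. An isomorphism fixes $0$, and it preserves $B_L$, which is the set of vertices at distance $L+1$ from $0$. We claim that $x\in B_L$ is good if and only if $\Tree(x)$ has leaves at each of the $n$ distinct depths $l_i+1$. Necessity follows from (b) and (c). Conversely, if all these depths occur, then the heights of the $n$ trees $T_i(x)$ add up to $\sum_i(l_i+1)$, so every $i$ is open by (b). Thus the isomorphism permutes the good points. By (b), the numbers of leaves at the depths $l_i+1$ determine the label of a good point. Restricting to the good points and their images, we obtain $T(\lambda)\cong T(\lambda')$.

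Conversely, let $\psi:T(\lambda)\rightarrow T(\lambda')$ be an isomorphism. We permute $B_L$ by keeping $u$ and the inactive entries of $y$, and replacing the active entries by those of $\psi(\overline{y})$. For each $h$, this permutation and its inverse preserve the relation of having the same image in $B_h$. It therefore extends to an automorphism of the subgraph formed by $B_L$ and its iterated images. By (a), it extends further to the trees above the points of $B_L$. If a point of $B_h$ with $h\geq1$ is not an image of a point of $B_L$, then by (\ref{shiftEq}) neither is its image in $B_{h-1}$. The remaining points thus form whole trees attached to $0$, which do not depend on the labeling, and we map them identically. This gives $\Gamma_{g_{\lambda}}\cong\Gamma_{g_{\lambda'}}$. In particular, the two maps have the same index, so padding adds the same number of leaves to both.
\end{proof}

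\subsection{Proof of Theorem \ref{mainTheo}(2)}

Membership in $\PSPACE$ is Lemma \ref{pspaceLem}. For hardness, let $\Phi$ be given. We divide the first $(D+1)n$ primes exceeding $4K$ into $D+1$ sets of size $n$. These primes are polynomially bounded in $n$ and $K$. For each set $\{p_1,\ldots,p_n\}$, Propositions \ref{labelProp} and \ref{blockProp} give two nilpotent block maps, with a common modulus $m$ and the same two exponents, whose graphs are isomorphic if and only if $\Phi$ is true. We pad them to the least possible common index $d$ that is a power of $p_1$.

The $D+1$ resulting numbers $dm$ are pairwise coprime. For one of them, Lemma \ref{primeLem}(2) provides a prime $q=1+dmt$ with $\gcd(m,t)=1$ and a primitive element of $\IF_q$. Lemma \ref{realizeLem} turns the corresponding pair of block maps into an equivalent instance of $\ISO_2$ with the stated properties. \qed

\begin{corollary}
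Deciding whether two polynomials over a prime field, given as lists of their non-zero terms with exponents in binary, have isomorphic functional graphs is $\PSPACE$-complete under Las Vegas reductions.
\end{corollary}

\begin{proof}
The function $x^s$ takes a different constant value on each $C_i$. By interpolation, a mapping with two exponents can be written in polynomial time as $x^{r}h(x^s)+x^{r'}h'(x^s)$ with $r,r'\geq1$ and $\deg h,\deg h'<d$. This gives hardness, and the proof of Lemma \ref{pspaceLem} gives membership.
\end{proof}

\section{Mappings of small index}\label{sec5}

In Section \ref{sec4}, the difficulty lies entirely in the trees. We now use only the cycles.

\begin{proof}[Proof of Theorem \ref{cliqueTheo}]
Let the graph have vertex set $[N]$. We may assume that it has an edge. Choose distinct primes $\ell_{a,v}$ for $a\in[\kappa]$ and $v\in[N]$, and set $n_a:=\prod_v\ell_{a,v}$ and $M:=\prod_an_a$. For each pair $a<b$ and each ordered pair $(v,w)$ of adjacent vertices, choose a further prime $p_{a,b,v,w}\equiv1\pmod M$, all of these being distinct. Let $n_{ab}$ be their product for fixed $a,b$. We choose units $\alpha_{ab}$ and $\beta_{ab}$ modulo $n_{ab}$ whose orders modulo $p_{a,b,v,w}$ are $n_an_b/(\ell_{a,v}\ell_{b,w})$ and $M$, respectively.

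Let $J$ consist of the elements $a\in[\kappa]$ and the pairs $ab$ with $a<b$. For $j\in J$, we define two affine permutations $A_j^0,A_j^1$ of $\IZ/n_j\IZ$ by
\[
A_a^0(y):=y,\qquad A_a^1(y):=y+1,\qquad A_{ab}^0(y):=\alpha_{ab}y,\qquad A_{ab}^1(y):=\beta_{ab}y.
\]
Let $m:=\prod_jn_j$. For each $\epsilon\in\{0,1\}^J$, the maps $A_j^{\epsilon_j}$ are the components of an affine permutation $A^{\epsilon}$ of $\IZ/m\IZ$. The block map $g$ has one block for each $\epsilon$ with an even number of ones, mapped to itself by $A^{\epsilon}$. We define $g'$ in the same way from the remaining $\epsilon$. The number of fixed points of $g^k$ minus that of $(g')^k$ equals
\[
\prod_an_a\bigl(1-\mathbf{1}_{n_a\mid k}\bigr)\cdot\prod_{a<b}\bigl(\gcd(\alpha_{ab}^k-1,n_{ab})-\gcd(\beta_{ab}^k-1,n_{ab})\bigr).
\]
The first product is non-zero exactly when no $n_a$ divides $k$. In that case, $M\nmid k$, so $\gcd(\beta_{ab}^k-1,n_{ab})=1$. The factor for $ab$ is then non-zero exactly when $n_an_b/(\ell_{a,v}\ell_{b,w})$ divides $k$ for some adjacent $v,w$.

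Hence, if the difference is non-zero, then for each $a$ there is exactly one vertex $v_a$ with $\ell_{a,v_a}\nmid k$, and $v_1,\ldots,v_{\kappa}$ are pairwise adjacent. Conversely, for a clique $v_1,\ldots,v_{\kappa}$, the difference is non-zero at $k=M/\prod_a\ell_{a,v_a}$. By Lemma \ref{criterionLem}, we have $\Gamma_g\cong\Gamma_{g'}$ if and only if there is no clique of size $\kappa$.

It remains to find the primes. We begin $2D+1$ copies of the construction. Each copy reserves a different one of the first $2D+1$ primes, and the copies take disjoint sets of primes $\ell_{a,v}$ from those that follow. Let $x$ be the maximum of $x_0$ and the sixth powers of the numbers $M$. Lemma \ref{primeLem}(1) applies to at least $D+1$ of these numbers and supplies exponentially many primes for each. Sampling for all copies in turn and discarding primes already in use, we obtain the primes $p_{a,b,v,w}$ for $D+1$ copies in expected time $N^{O(1)}$. Modulo such a prime $p$, an element of prime order $\ell\mid M$ is found by raising random units to the power $(p-1)/\ell$. Products of these elements give $\alpha_{ab}$ and $\beta_{ab}$.

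In each of the $D+1$ copies, we pad $g$ and $g'$ by blocks that are fixed pointwise, until their index $d$ is a power of the reserved prime. Then $d\leq2^{O(\kappa^2)}$, and the numbers $dm$ are pairwise coprime. Lemmas \ref{primeLem}(2) and \ref{realizeLem} complete the reduction.
\end{proof}

\begin{remark}\label{qrRem}
The factorizations in Theorem \ref{mainTheo}(1) are unlikely to be dispensable. Let $N$ be a product of two distinct primes congruent to $3$ modulo $4$. A unit $a$ modulo $N$ is a square if and only if its order is odd. This holds if and only if $y\mapsto ay$ and $y\mapsto a^2y$ have the same cycle type: for odd order, the two permutations generate the same group, and for even order, their orders differ. Given a prime $q=1+Nt$ with $\gcd(N,t)=1$, Lemma \ref{realizeLem} turns them into two power maps of $\IF_q$, whose exponents do not depend on $\omega$. By Lemma \ref{primeLem}(1), such a prime is found quickly for all $N\leq x^{1/6}$ except the multiples of at most $D$ primes. A classical polynomial-time isomorphism test for power maps of prime fields would therefore decide quadratic residuosity modulo all these $N$.
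\end{remark}

\section{Open problems}\label{sec6}

Theorem \ref{cliqueTheo} gives evidence against a polynomial bound of uniform degree, but it leaves the following part of the question from \cite{BPW} open.

\begin{problem}
Is $\ISO$, for each fixed $d$, solvable in time polynomial in $\log q$ when factorizations and discrete logarithms are available?
\end{problem}

The reduction in Section \ref{sec4} needs non-injective mappings and a free choice of the characteristic. This suggests two further problems.

\begin{problem}
Determine the complexity of $\ISO$ for permutations when the index is part of the input.
\end{problem}

\begin{problem}
Determine the complexity of $\ISO_2$ when $q$ is a power of a fixed prime.
\end{problem}

\end{document}
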